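\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm,dsfont}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\mO}{\mathcal{O}}
\newcommand{\C}{\mathds{C}}
\newcommand{\Proba}{\mathds{P}}
\newcommand{\E}{\mathds{E}}
\newcommand{\one}{\mathds{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Interior density of perturbed Jordan matrices]{A short proof of the
interior eigenvalue density formula for randomly perturbed Jordan matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Sj\"ostrand and Vogel proved that, well inside the unit disc, the
eigenvalues of an $N\times N$ Jordan block with Gaussian noise of size
$\delta$ have an expected density close to that of the hyperbolic area.
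\par
We give an elementary proof, based on the fact that a determinant is affine
in every direction of rank one. It also improves the term $\delta N^3$, in
the hypothesis and in the remainder, to $\delta N^2$.
\vskip.5cm
\par\noindent\textsc{R\'esum\'e.}
Sj\"ostrand et Vogel ont montr\'e que, suffisamment \`a l'int\'erieur du
disque unit\'e, les valeurs propres d'un bloc de Jordan d'ordre $N$ avec un
bruit gaussien de taille $\delta$ ont une densit\'e moyenne proche de celle
de l'aire hyperbolique.
\par
Nous en donnons une preuve \'el\'ementaire, fond\'ee sur le fait qu'un
d\'eterminant est affine dans toute direction de rang un. Elle permet aussi
de remplacer $\delta N^3$ par $\delta N^2$ dans l'hypoth\`ese et dans le reste.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A small perturbation can move the eigenvalues of a non-normal matrix a long
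way, see \cite{TrEm05}. When the perturbation is random, one can ask where
they go on average. The basic example is the Jordan block.

\subsection{The Jordan block with noise}
Let
\begin{equation*}
A_0=\begin{pmatrix}0&1&&\\ &\ddots&\ddots&\\ &&0&1\\ &&&0\end{pmatrix}
:\C^N\to\C^N ,
\end{equation*}
and let $A_\delta=A_0+\delta Q$, where $Q$ is a standard complex Gaussian
matrix. The only eigenvalue of $A_0$ is $0$, but every point of $D(0,1)$ is
an eigenvalue up to an exponentially small error \cite{Zw02}. The following
is known about $A_\delta$; see also \cite[Chapter 13]{Sj19}.
\begin{itemize}
\item E.B.~Davies and M.~Hager \cite{DaHa09} showed for $\delta\le N^{-7}$
that, with high probability, all but logarithmically many eigenvalues lie
near the circle $|z|=\delta^{1/N}$. For polynomially small noise, the
empirical spectral measure tends to the uniform measure on $S^1$, by the work
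of A.~Guionnet, P.M.~Wood and O.~Zeitouni \cite{GuWoZe14}.
\item J.~Sj\"ostrand and M.~Vogel \cite{SjVo14} found that the eigenvalues
left inside the circle have the expected density
$\frac{2}{\pi}(1-|z|^2)^{-2}$, up to an explicit relative error. They
extended their method to bi-diagonal matrices in \cite{SjVo17}.
\item A.~Basak and O.~Zeitouni \cite{BaZe20} proved, for $\delta=N^{-\gamma}$
with $\gamma>1/2$, that these eigenvalues converge in law to the zeros of a
hyperbolic Gaussian analytic function. Related limit theorems are in
\cite{BoCa16,BoCaCh24}.
\end{itemize}
These limit theorems concern fixed compact subsets of the disc. The theorem
of \cite{SjVo14} is a pointwise estimate for finite $N$, which can hold up to
a distance of order $N^{-1}\ln N$ from $S^1$. Our purpose is to give a short
proof of that estimate, see Theorem \ref{main} below.

\subsection{The method and its sources}
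The proof in \cite{SjVo14}, which adapts \cite{Vo14}, is the only one that we
know of. It reduces the problem to a scalar equation by means of a Grushin
problem, and solves this equation implicitly for the component of $Q$ along a
matrix $\overline{Z}(z)$. Since that matrix moves with $z$, one must then
construct a moving frame of $\C^{N^2}$, estimate its derivatives, and compute
a volume form on a hypersurface.

We keep the matrix $Z$ of \cite{SjVo14}, but freeze it at the point where the
density is wanted. It has rank one, so the determinant itself is affine in
the corresponding component $\alpha$ of $Q$. The eigenvalue equation becomes
$f(z)=\alpha$ with an explicit rational function $f$, and a change of
variables in the plane gives the density. None of the constructions just
listed is then needed.

The other ingredients are also known, and we prove what we use. The expansion
of the determinant in the entries of the noise, with monomials in $z$ as
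coefficients, is found in the work of O.~Feldheim, E.~Paquette and
O.~Zeitouni \cite{FePaZe15}, and it underlies \cite{BaZe20}. Our counting
formula is of Kac--Rice type \cite{Kac43}, and is in the spirit of spectral
averaging over rank one perturbations; see \cite{Fy25,Han26} for other such
formulae for non-Hermitian matrices. The leading term is obtained from the
Edelman--Kostlan expression \cite{EdKo95}, as in \cite[Section 4]{SjVo17}.

\section{Main result}\label{res}
Let $N\ge2$, $\delta>0$ and
\begin{equation*}
A_\delta=A_0+\delta Q,\qquad Q=(q_{j,k})_{1\le j,k\le N},
\end{equation*}
where the $q_{j,k}$ are independent with the law
$\pi^{-1}e^{-|q|^2}L(dq)$, and $L$ is the Lebesgue measure. We write $|Q|$
for the Hilbert--Schmidt norm and $\|X\|=(\E|X|^2)^{1/2}$ for the $L^2$ norm
of a random variable. Eigenvalues are counted with multiplicity.

Fix $C_0>0$ and $C_1>1$. Implicit constants will depend only on these two
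numbers. Put
\begin{equation*}
B=\{Q\in\C^{N^2};\ |Q|\le C_1N\}.
\end{equation*}
Since $\E\,e^{t|Q|^2}=(1-t)^{-N^2}$ for $t<1$, Markov's inequality with
$t=1-C_1^{-2}$ gives
\begin{equation}\label{tail}
\Proba\left[|Q|^2>C_1^2N^2-1\right]\le e^{1-\kappa N^2},\qquad
\kappa=C_1^2-1-\ln C_1^2>0.
\end{equation}
The remainder will be measured by
\begin{equation*}
\eta(r)=\frac{r^{N-1}N}{\delta}(1-r)^2+\delta N^2 .
\end{equation*}

\begin{thm}\label{main}
There is a constant $c=c(C_0,C_1)>0$ such that the following holds when
$e^{-C_0N}\le\delta\le cN^{-2}$. There is a continuous function $\Xi$ on
$D(0,1)$ such that, for all $\varphi\in\mathcal{C}_0(D(0,1))$,
\begin{equation}\label{dens}
\E\Big[\one_B(Q)\sum_{\lambda\in\sigma(A_\delta)}\varphi(\lambda)\Big]
=\frac{1}{2\pi}\int\varphi(z)\,\Xi(z)\,L(dz).
\end{equation}
If $0\le r_0\le1-1/N$ and $\eta(r_0)\le c$, then for $|z|\le r_0$,
\begin{equation}\label{asym}
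\Xi(z)=\frac{4}{(1-|z|^2)^2}
\left(1+\mO\!\left(\frac{|z|^{N-1}N}{\delta}(1-|z|)^2+\delta N^2\right)\right).
\end{equation}
\end{thm}

The function $\Xi$ is determined by \eqref{dens}, so it does not depend on
$r_0$. Theorem \ref{main} contains \cite[Theorem 2.2]{SjVo14}. There,
$\delta N^3$ stands in place of $\delta N^2$, both in the condition on $r_0$
and in \eqref{asym}; moreover $C_1$ is large, $r_0\ge1/\mO(1)$, and $\varphi$
is supported in $D(0,r_0-1/N)$.

We take $c\le1/(4C_1)$ from the start, and note that the condition on $r_0$
passes to smaller radii. Indeed, $\eta$ increases on $[0,r_*]$ and decreases
on $[r_*,1]$, where $r_*=(N-1)/(N+1)$, while
$\eta(1-1/N)\ge1/(e\delta N)>c$. Hence $r_0<r_*$, and it suffices to prove
\eqref{asym} at the points where
\begin{equation}\label{hyp}
|z|\le1-1/N,\qquad \eta(|z|)\le c .
\end{equation}

\section{A counting formula}\label{gen}
Let $\mu$ be the measure defined by the left hand side of \eqref{dens}, and put
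\begin{equation*}
F(z,Q)=\delta^{-1}\det(z-A_0-\delta Q),\qquad
X\cdot Y=\sum_{j,k}X_{j,k}Y_{j,k}.
\end{equation*}
Let $V$ be a fixed matrix of rank one with $|V|=1$, and write
\begin{equation*}
Q=\alpha V+W,\qquad \alpha\in\C,\quad W\cdot\overline{V}=0 .
\end{equation*}
By the unitary invariance of the Gaussian measure on $\C^{N^2}$, $\alpha$ is
a standard complex Gaussian variable, independent of $W$. In suitable bases
$V$ has a single non-zero entry, so $F$ is affine in $\alpha$:
\begin{equation}\label{ab}
\begin{gathered}
F(z,Q)=a(z,W)-\alpha\,b(z,W),\\
a=F(z,W),\qquad b=-\sum_{j,k}V_{j,k}\,\partial_{q_{j,k}}F(z,W).
\end{gathered}
\end{equation}

\begin{prop}\label{count}
Assume that $b(z_0,W)\ne0$ for all $W\in B$ orthogonal to $V$. Then, in a
neighborhood of $z_0$, the measure $\mu$ has the continuous density
\begin{equation}\label{rho}
\rho(z)=\frac1\pi\,\E\left[w\,|\partial_zf|^2\right],\qquad
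w=\one_{\{|f|^2+|W|^2\le C_1^2N^2\}}\,e^{-|f|^2},
\end{equation}
where $f=a/b$ for $W\in B$, and $f=0$ otherwise.
\end{prop}

\begin{proof}
By compactness there is an open disc $U$ around $z_0$ such that $b\ne0$ for
$z\in\overline{U}$, $W\in B$. Fix $W\in B$. Since $F=b\,(f-\alpha)$, the
eigenvalues in $U$ are the solutions of $f(z,W)=\alpha$. In particular, the
rational function $f(\cdot,W)$ is not constant. Away from its finitely many
critical points it is a local diffeomorphism with Jacobian $|\partial_zf|^2$.
Hence, for $\varphi\in\mathcal{C}_0(U)$,
\begin{equation*}
\frac1\pi\int_\C\ \sum_{z\in U;\,f(z,W)=\alpha}\varphi(z)\,w(z,W)\,L(d\alpha)
=\frac1\pi\int_U\varphi\,w\,|\partial_zf|^2\,L(dz).
\end{equation*}
When $f=\alpha$ we have $w=\one_B(Q)e^{-|\alpha|^2}$, so the left hand side
is the expectation of $\one_B(Q)\sum\varphi(\lambda)$ with respect to
$\alpha$. For $W\notin B$, both $\one_B(Q)$ and $w$ vanish. Averaging over
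$W$, we get \eqref{rho}.

The function $w|\partial_zf|^2$ is uniformly bounded. It is continuous at a
given $z\in U$, unless $W$ is a zero of the real polynomial
\begin{equation*}
|a(z,W)|^2+(|W|^2-C_1^2N^2)\,|b(z,W)|^2 .
\end{equation*}
This polynomial is positive where $W\notin B$ and $b\ne0$. It is therefore
not identically zero, and its zeros form a null set. By dominated
convergence, $\rho$ is continuous.
\end{proof}

Two continuous densities of the same measure coincide. We may therefore
choose a different $V$ for each point $z_0$, and still treat $V$ as a
constant when differentiating in \eqref{rho}.

In Section \ref{det} we expand $F$ and obtain the existence of $\Xi$. In
Section \ref{dir} we choose $V$ so that $f(z_0,W)$ is small and
$\partial_zf(z_0,W)$ is nearly Gaussian. Section \ref{pf} concludes the proof.

\section{The determinant of the perturbed Jordan block}\label{det}
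\subsection{Expansion in the entries of the perturbation}
Let $|z|<1$ and $G=(1-|z|)^{-1}$. Every minor of $z-A_0$ is $0$ or of the
form $\pm z^m$. To see this, regard each diagonal or superdiagonal entry as
an edge joining its row to its column. These edges form a path. A non-zero
term in the Leibniz expansion of a minor is a perfect matching of a subgraph,
and there is at most one, since two different ones would produce a cycle.

For $S\subset\{1,\dots,N\}^2$, let $q^S=\prod_{(j,k)\in S}q_{j,k}$. The
Leibniz formula gives
\begin{equation}\label{exp}
F(z,Q)=\sum_S\delta^{\#S-1}c_S(z)\,q^S,
\end{equation}
where each $c_S$ is zero or, up to sign, a minor of $z-A_0$. Since
$m|z|^{m-1}\le1+|z|+\dots+|z|^{m-1}\le G$, we have
\begin{equation}\label{cS}
|c_S|\le1,\qquad|\partial_zc_S|\le G .
\end{equation}
The adjugate of $z-A_0$ is $\sum_{\nu=0}^{N-1}z^{N-1-\nu}A_0^\nu$. Thus the
terms with $\#S\le1$ in \eqref{exp} add up to
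\begin{equation}\label{Z}
\frac{z^N}{\delta}-\sum_{j\ge k}Z_{j,k}\,q_{j,k},\qquad\text{where}\quad
Z=Z(z)=\left(z^{N-j}z^{k-1}\right)_{j,k=1}^N .
\end{equation}
The matrix $Z$ has rank one. Its entries with $j<k$ are absent from the sum
in \eqref{Z}, but they have degrees between $N$ and $2N$, so
\begin{equation}\label{upper}
|Z_{j,k}|\le|z|^N,\quad|\partial_zZ_{j,k}|\le2N|z|^{N-1}\qquad\text{for }j<k.
\end{equation}

\subsection{Estimates for the remainder}
Define $R$ by $F=-Z\cdot Q+R$, and recall that $C_1\delta N^2\le1/4$.

\begin{prop}\label{est}
Let $|z|<1$. For $Q\in B$ and all $j,k$,
\begin{equation}\label{cof}
\left|\partial_{q_{j,k}}F+\one_{\{j\ge k\}}Z_{j,k}\right|\le2C_1\delta N^2,
\qquad\left|\partial_z\partial_{q_{j,k}}F\right|\le2G .
\end{equation}
Moreover,
\begin{equation}\label{L2}
\|R\|\le\frac{2|z|^N}{\delta}+\delta N^2,\qquad
\|\partial_zR\|\le\frac{3N|z|^{N-1}}{\delta}+G\delta N^2 .
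\end{equation}
\end{prop}

\begin{proof}
On $B$ we have $\sum|q_{j,k}|\le N|Q|\le C_1N^2$, so
\begin{equation*}
\sum_S\delta^{\#S}|q^S|=\prod_{j,k}(1+\delta|q_{j,k}|)
\le e^{C_1\delta N^2}\le1+2C_1\delta N^2\le2 .
\end{equation*}
Differentiating \eqref{exp} term by term and using \eqref{cS}, \eqref{Z}, we
get \eqref{cof}. Next,
\begin{equation*}
R=\frac{z^N}{\delta}+\sum_{j<k}Z_{j,k}\,q_{j,k}
+\sum_{\#S\ge2}\delta^{\#S-1}c_S\,q^S ,
\end{equation*}
and the monomials $q^S$ are orthonormal in $L^2$. By \eqref{upper} and
$N\le1/\delta$, the first sum has norm at most $|z|^N/\delta$, and its
derivative has norm at most $2N|z|^{N-1}/\delta$. For the second sum and its
derivative we use \eqref{cS} and
\begin{equation*}
\sum_{\#S\ge2}\delta^{2\#S-2}
\le\delta^{-2}\sum_{n\ge2}\frac{(\delta N)^{2n}}{n!}\le\delta^2N^4 .
\end{equation*}
This gives \eqref{L2}.
\end{proof}

Let $V$ be the matrix whose only non-zero entry is $V_{N,1}=1$. Since
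$Z_{N,1}=1$, \eqref{cof} gives $|b-1|\le1/2$ for $|z|<1$, $W\in B$. By
Proposition \ref{count}, $\mu$ has a continuous density $\rho$ on all of
$D(0,1)$. This proves \eqref{dens}, with $\Xi=2\pi\rho$.

\section{Choosing the direction}\label{dir}
Fix a point $z_0$ satisfying \eqref{hyp}. From now on all functions of $z$,
and their derivatives, are evaluated at $z=z_0$, and $\eta=\eta(|z_0|)$.
Since $1\le G\le N\le1/\delta$, the definition of $\eta$ gives
\begin{equation}\label{small}
\frac{N|z|^{N-1}}{\delta}\le G^2\eta,\qquad
\frac{|z|^N}{\delta}\le G\eta,\qquad|z|^N\le\eta,\qquad\delta N^2\le\eta .
\end{equation}
The norm of $Z$ is
\begin{equation*}
K:=|Z|=\sum_{\nu=0}^{N-1}|z|^{2\nu}=\frac{1-|z|^{2N}}{1-|z|^2},
\end{equation*}
and $G/3\le K\le G$, because $|z|^{2N}\le e^{-2}$. We now choose the constant
rank one matrix $V=\overline{Z(z_0)}/K(z_0)$. Then
\begin{equation}\label{V}
Z\cdot V=K,\qquad Z\cdot W=0,\qquad\sum_{j,k}|V_{j,k}|\le G^2/K\le3G .
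\end{equation}
Inserting \eqref{cof} in \eqref{ab} and using \eqref{upper}, \eqref{small},
\eqref{V}, we get
\begin{equation}\label{b}
b=K+\mO(G\eta),\qquad\partial_zb=\mO(G^2)\qquad\text{for }W\in B.
\end{equation}
If $c$ is small enough, then $|b|\ge G/4$ there, and Proposition \ref{count}
applies.

\begin{prop}\label{gauss}
The centered complex Gaussian variable $\xi=K^{-1}\partial_zZ\cdot W$ has the
variance
\begin{equation}\label{var}
s^2=\frac{2}{(1-|z|^2)^2}\left(1+\mO(\eta^2)\right),
\end{equation}
and
\begin{equation}\label{f}
\|f\|=\mO(\eta),\qquad\|\one_B(W)(\partial_zf+\xi)\|=\mO(G\eta).
\end{equation}
\end{prop}

\begin{proof}
The variable $\partial_zZ\cdot Q$ is the sum of the independent variables
$K\xi$ and $\alpha\,\partial_zZ\cdot V$. Since $Z$ is holomorphic, it follows that
\begin{align*}
s^2&=\frac{|\partial_zZ|^2}{|Z|^2}-\frac{|\partial_zZ\cdot\overline{Z}|^2}{|Z|^4}
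=\partial_z\partial_{\overline{z}}\ln|Z|^2\\
&=2\,\partial_z\partial_{\overline{z}}\ln\frac{1-|z|^{2N}}{1-|z|^2}
=\frac{2}{(1-|z|^2)^2}-\frac{2N^2|z|^{2N-2}}{(1-|z|^{2N})^2}.
\end{align*}
By \eqref{small}, $N|z|^{N-1}\le\delta G^2\eta\le G\eta$, which proves
\eqref{var}. In particular $s\asymp G$, when $c$ is small enough.

As $R$ is affine in $\alpha$, the value $R(z,W)$ is the average of $R(z,Q)$
over $\alpha$, and likewise for $\partial_zR$. Averaging does not increase the
$L^2$ norm. By \eqref{V} we have $a=R(z,W)$ and
$\partial_za=-K\xi+\partial_zR(z,W)$, so \eqref{L2} and \eqref{small} give
\begin{equation}\label{a}
\|a\|\le3G\eta,\qquad\|\partial_za+K\xi\|\le4G^2\eta .
\end{equation}
The first estimate in \eqref{f} now follows from $|b|\ge G/4$. For the second
one, write, for $W\in B$,
\begin{equation*}
b\,(\partial_zf+\xi)=(\partial_za+K\xi)+(b-K)\,\xi-f\,\partial_zb .
\end{equation*}
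By \eqref{a}, \eqref{b} and the bounds on $\|\xi\|$ and $\|f\|$, each of the
three terms, restricted to $W\in B$, has norm $\mO(G^2\eta)$. It remains to
divide by $b$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf}
We have already proved \eqref{dens}. To get \eqref{asym}, we evaluate
\eqref{rho} at $z_0$ with the matrix $V$ of Section \ref{dir}. The weight $w$
satisfies
\begin{equation*}
0\le1-w\le|f|+\one_{\{|W|^2>C_1^2N^2-1\}} .
\end{equation*}
This is clear unless $|f|\le1$ and $|W|^2\le C_1^2N^2-1$, and in that case
$1-w=1-e^{-|f|^2}\le|f|$. Since $|W|\le|Q|$, the estimates \eqref{tail} and
\eqref{f} yield
\begin{equation*}
\|1-w\|\le\|f\|+e^{(1-\kappa N^2)/2}=\mO(\eta),
\end{equation*}
where we used that $e^{-\kappa N^2/2}=\mO(e^{-C_0N})$ and
$e^{-C_0N}\le\delta\le\eta$. As $\E|\xi|^4=2s^4$, the Cauchy--Schwarz
inequality gives
\begin{equation*}
\|\sqrt{w}\,\xi\|^2=s^2-\E\left[(1-w)|\xi|^2\right]=s^2(1+\mO(\eta)).
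\end{equation*}
Finally, $\sqrt{w}\le\one_B(W)$, so by \eqref{f} and the triangle inequality,
\begin{equation*}
\sqrt{\pi\rho}=\|\sqrt{w}\,\partial_zf\|
=\|\sqrt{w}\,\xi\|+\mO(G\eta)=s\,(1+\mO(\eta)).
\end{equation*}
Together with \eqref{var}, this shows that
\begin{equation*}
\Xi(z_0)=2\pi\rho(z_0)=\frac{4}{(1-|z_0|^2)^2}\left(1+\mO(\eta)\right)
\end{equation*}
at every point satisfying \eqref{hyp}, which is \eqref{asym}.\qed

\begin{thebibliography}{99}

\bibitem{BaZe20}
A.~Basak and O.~Zeitouni, \emph{Outliers of random perturbations of Toeplitz
matrices with finite symbols}, Probab. Theory Related Fields \textbf{178}
(2020), 771--826.

\bibitem{BoCa16}
C.~Bordenave and M.~Capitaine, \emph{Outlier eigenvalues for deformed i.i.d.
random matrices}, Comm. Pure Appl. Math. \textbf{69} (2016), 2131--2194.

\bibitem{BoCaCh24}
C.~Bordenave, M.~Capitaine, and F.~Chapon, \emph{Outliers of perturbations of
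banded Toeplitz matrices}, arXiv:2410.16439 (2024).

\bibitem{DaHa09}
E.B.~Davies and M.~Hager, \emph{Perturbations of Jordan matrices}, J. Approx.
Theory \textbf{156} (2009), 82--94.

\bibitem{EdKo95}
A.~Edelman and E.~Kostlan, \emph{How many zeros of a random polynomial are
real?}, Bull. Amer. Math. Soc. \textbf{32} (1995), 1--37.

\bibitem{FePaZe15}
O.~Feldheim, E.~Paquette, and O.~Zeitouni, \emph{Regularization of non-normal
matrices by Gaussian noise}, Int. Math. Res. Not. (2015); arXiv:1404.3491.

\bibitem{Fy25}
Y.V.~Fyodorov, \emph{Kac--Rice inspired approach to non-Hermitian random
matrices}, arXiv:2506.21058 (2025).

\bibitem{GuWoZe14}
A.~Guionnet, P.M.~Wood, and O.~Zeitouni, \emph{Convergence of the spectral
measure of non-normal matrices}, Proc. Amer. Math. Soc. \textbf{142} (2014),
667--679.

\bibitem{Han26}
Y.~Han, \emph{Poisson and Ginibre statistics for non-Hermitian Gaussian block
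band matrices}, arXiv:2612.04018 (2026).

\bibitem{Kac43}
M.~Kac, \emph{On the average number of real roots of a random algebraic
equation}, Bull. Amer. Math. Soc. \textbf{49} (1943), 314--320.

\bibitem{Sj19}
J.~Sj\"ostrand, \emph{Non-Self-Adjoint Differential Operators, Spectral
Asymptotics and Random Perturbations}, Birkh\"auser, 2019.

\bibitem{SjVo14}
J.~Sj\"ostrand and M.~Vogel, \emph{Interior eigenvalue density of Jordan
matrices with random perturbations}, arXiv:1412.2230 (2014).

\bibitem{SjVo17}
J.~Sj\"ostrand and M.~Vogel, \emph{Interior eigenvalue density of large
bi-diagonal matrices subject to random perturbations}, RIMS K\^oky\^uroku
Bessatsu \textbf{B61} (2017), 201--227.

\bibitem{TrEm05}
L.N.~Trefethen and M.~Embree, \emph{Spectra and Pseudospectra: The Behavior
of Nonnormal Matrices and Operators}, Princeton University Press, 2005.

\bibitem{Vo14}
M.~Vogel, \emph{The precise shape of the eigenvalue intensity for a class of
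non-selfadjoint operators under random perturbations}, arXiv:1401.8134 (2014).

\bibitem{Zw02}
M.~Zworski, \emph{Numerical linear algebra and solvability of partial
differential equations}, Comm. Math. Phys. \textbf{229} (2002), 293--307.

\end{thebibliography}
\end{document}
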